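\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\p}{\ensuremath{\mathrm{P}}}
\newcommand{\np}{\ensuremath{\mathrm{NP}}}
\newcommand{\conp}{\ensuremath{\mathrm{coNP}}}
\newcommand{\pspace}{\ensuremath{\mathrm{PSPACE}}}
\newcommand{\pnpone}{\ensuremath{\mathrm{P}^{\mathrm{NP}[1]}}}
\newcommand{\deltatwo}{\ensuremath{\Delta_2^p}}
\newcommand{\pil}[1]{\ensuremath{\Pi_{#1}^p}}
\newcommand{\cale}{\ensuremath{\mathcal{E}}}
\newcommand{\ob}[1]{\textup{online-#1-Bribery}}
\newcommand{\opb}[1]{\textup{online-#1-\$Bribery}}
\newcommand{\owb}[1]{\textup{online-#1-Weighted-Bribery}}
\newcommand{\opwb}[1]{\textup{online-#1-Weighted-\$Bribery}}

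\title{The Exact Complexity of Online Bribery\\in STV and Scoring Elections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
In online bribery, a briber must decide whether to buy each vote before seeing the later ones. Hemaspaandra, Hemaspaandra, and Rothe proved that this problem can be $\pspace$-complete, and $\pil{2k+1}$-complete when at most $k$ bribes are allowed, for election systems built for that purpose. We show that single transferable vote reaches both bounds as soon as voters may have two different prices or two different weights. With neither prices nor weights it is $\pil{2}$-complete, which is the maximum for an anonymous system with easy winner determination.

We also determine the complexity of all sixteen variants of the problem for every scoring protocol. Weighted online bribery is $\pspace$-complete for every protocol that is not trivial, Plurality, or Veto. With prices it is $\pspace$-complete for Veto too, already with three candidates. Unless $\p^{\np}=\pspace$, this refutes both the conjecture that this last problem is $\p^{\np}$-complete and the upper bound on which the conjecture rested.
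\end{abstract}

\section{Introduction}

Suppose that voters cast their ballots one at a time. A briber learns each ballot just before it is cast and has that one opportunity to pay for changing it. The online bribery problem, introduced by Hemaspaandra, Hemaspaandra, and Rothe~\cite{HHR21}, asks whether the briber can secure an acceptable winner whatever the later voters intend. It has sixteen variants. Voters may or may not have prices, they may or may not have weights, the goal may be constructive or destructive, and the number of bribes may or may not be bounded by a fixed constant~$k$.

The main theorem of~\cite{HHR21} says that the general upper bounds for these problems, $\pspace$ and $\pil{2k+1}$, are attained by some election systems with polynomial-time winner problems. Those systems read a boolean formula from the name of a candidate and use the names of the voters to decide who sets which variables. For the natural systems studied there, the strongest lower bound is $\pnpone$-hardness. This leaves open whether the high complexity of online bribery occurs in elections that anyone would hold. We show that it does. Our results are arranged as follows.

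\begin{enumerate}
\item Section~\ref{s:general} shows that a single system in real use, single transferable vote (STV), is in each of the sixteen variants as hard as any anonymous system with a polynomial-time winner problem. The twelve variants with prices or weights are complete for $\pspace$ or $\pil{2k+1}$, even if all prices and weights are 1 or~2. The other four lie in $\pil{2}$ for all such systems, and for STV they are $\pil{2}$-complete (or $\conp$-complete, if no bribe is allowed).

\item Section~\ref{s:scoring} classifies all sixteen variants for all scoring protocols. Each problem is in $\p$ or is complete for one of $\np$, $\conp$, $\pnpone$, $\deltatwo$, and $\pspace$. For example, weighted online bribery is $\pspace$-complete for three-candidate Borda.

\item As part of this classification, Section~\ref{s:vetoprices} settles the case of three-candidate Veto with prices and weights. In~\cite{HHR21} it is stated to be in $\deltatwo$ and conjectured to be $\deltatwo$-complete. We prove it $\pspace$-complete, and we give a small instance on which the earlier algorithm fails.
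\end{enumerate}

\section{Related Work}

The closest work is~\cite{HHR21}, whose model we use unchanged; theorem numbers refer to its version of October 2021. For scoring protocols, that paper separates the polynomial-time cases from the $\np$-hard ones, and it treats Plurality and three-candidate Veto more finely. Its model builds on the same authors' work on online manipulation~\cite{HHR14}, in which the voters controlled by the attacker are fixed in advance. The $\pspace$-hardness proved there is also for a specially built system, but the paper obtains $\deltatwo$-completeness for four-candidate Veto, a result that we use. Our $\conp$ upper bound for boundedly many bribes is akin to their $\conp$ bound for online voter control~\cite{HHR17}. Bribery in simultaneous elections was first studied by Faliszewski, Hemaspaandra, and Hemaspaandra~\cite{FHH09}.

The idea of programming the order of eliminations in STV goes back to the proof by Bartholdi and Orlin~\cite{BO91} that STV is $\np$-hard to manipulate. Csar et al.~\cite{CLPS17} showed that STV with fixed tie-breaking is $\p$-complete, so it is known that STV can evaluate circuits. What we add is a way of making it enforce the times at which two opposing players make their choices. Our $\pspace$-hardness proofs for scoring protocols start from quantified subset sum~\cite{Tra06,FJ13}.

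Several recent $\pspace$-hardness results concern other questions about elections: equilibria of sequential primaries~\cite{CKP26}, equilibria of sequential Plurality voting with abstention and restricted ballots~\cite{Elk26}, and winner determination for Stable Voting~\cite{DPT26}. In our problems the winners are easy to compute, every voter may cast every ballot, and the game is zero-sum.

\section{Preliminaries}

\subsection{Basics}

We write $\pil{k}$ for the $k$th universal level of the polynomial hierarchy, $\deltatwo$ for $\p^{\np}$, and $\pnpone$ for its restriction to one query. Hardness refers to polynomial-time many-one reductions. Deciding the truth of a quantified boolean formula is $\pspace$-complete, and it is $\pil{k}$-complete for formulas with $k$ alternating blocks of which the first is universal~\cite{Sto76,Wra76}. We view such a formula as a game in which an existential and a universal player assign the blocks in order. We need two more facts.

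\begin{fact}[\cite{Tra06,FJ13}]\label{f:qss}
Given nonnegative integers $a_1,b_1,\dots,a_n,b_n$ and an integer $T$, all in binary, it is $\pspace$-complete to decide whether
\begin{equation}\label{e:qss}
\forall x_1\,\exists y_1\cdots\forall x_n\,\exists y_n\quad
\sum_{i=1}^n(a_ix_i+b_iy_i)=T,
\end{equation}
where the variables range over $\{0,1\}$.
\end{fact}

In~\cite{FJ13} each move selects one of two numbers. Subtracting the smaller from both and from the target gives the form above. The next fact follows by reducing modulo $M$ repeatedly.

\begin{fact}\label{f:digits}
If $M,d_0,\dots,d_n$ are integers with $|d_i|<M$ for all $i$ and $\sum_i d_iM^i=0$, then all $d_i$ are zero.
\end{fact}

A vote is a total order of the candidate set $C$, and a vote of weight $w$ counts as $w$ copies. An election system is \emph{anonymous} if its winners depend only on $C$ and the multiset of votes.

Under \emph{STV} (in its single-winner form, also called instant runoff), the score of a candidate is the weight of the votes that rank it first among the remaining candidates. A candidate of least score is deleted, and this is repeated until only the winner remains. Among tied candidates we delete the one with the lexicographically smallest name. This system is anonymous, and its weighted winner problem is in $\p$. The copies of a weighted vote always move together, so no vote is ever split; weights are treated in the same way in~\cite{CSL07}.

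A \emph{scoring protocol} is a vector $\alpha=(\alpha_1,\dots,\alpha_m)$ of integers with $\alpha_1\ge\dots\ge\alpha_m\ge0$. A vote gives $\alpha_i$ points to its $i$th candidate, and the candidates of highest score win. Every protocol is of exactly one of four types:
\begin{itemize}
\item \emph{trivial}, if $\alpha_1=\alpha_m$;
\item \emph{Plurality-like}, if $\alpha_1>\alpha_2=\alpha_m$;
\item \emph{Veto-like}, if $m\ge3$ and $\alpha_1=\alpha_{m-1}>\alpha_m$;
\item \emph{rich}, if $m\geq 3$, $\alpha_1>\alpha_{m-1}$, and $\alpha_2>\alpha_m$.
\end{itemize}
Under a Veto-like protocol each vote \emph{vetoes} its last candidate, and the candidates with the least weight of vetoes win.

\subsection{The Online Bribery Game}

An instance lists the candidates and, in voting order, the voters $(V_{<u},u,V_{>u})$. Prices and weights, where present, are nonnegative binary integers and are given for all voters. There is a limit on the number of bribes or, in the priced case, a budget. The votes in $V_{<u}$ are final, and those marked as bribed count against the limit or budget. The intended vote of the current voter $u$ is given. For each later voter in turn, an \emph{adversary} announces an intended vote. For $u$ and each later voter, the briber hears the intended vote and then either lets it stand or bribes the voter to cast any other vote, or the same one. Both players see all earlier moves. A set of voters is \emph{affordable} if the briber is allowed to bribe all of them.

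The instance also has a ranking $\sigma$ and a candidate $d$, which divide $C$ into a set $D$ of \emph{desired} candidates and a set $U$ of \emph{undesired} ones. In the constructive case, $D=\{c\mid c\ge_\sigma d\}$ and the briber wins if some winner is in $D$. In the destructive case, $D=\{c\mid c>_\sigma d\}$ and he wins if no winner is in $U$. The question is whether the briber has a winning strategy. Every division into two nonempty sets arises in both cases, so we simply specify $D$. For STV and scoring protocols, instances with $D$ or $U$ empty are trivial, and we ignore them.

For a system $\cale$, the constructive problems are called \ob{\cale}, \opb{\cale} (with prices), \owb{\cale} (with weights), and \opwb{\cale} (with both). The suffix $[k]$ means that at most $k$ bribes are allowed, for a constant $k$; in the priced case there is a budget as well. \emph{Every result below holds for both the constructive and the destructive version.} Adding unit prices or unit weights reduces a problem to its priced or weighted counterpart.

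\subsection{The Ideas Behind the Proofs}

To simulate a quantified formula, we must make each player fix each variable at the right time. An anonymous system cannot see when a vote was cast or who cast it. We therefore enforce deadlines by counting. If a player must put $i-1$ ballots on a neutral option and all his other ballots on the same truth value, then his first $i$ ballots reveal that value, in whatever order he casts them. STV can check such conditions for polynomially many variables, one after another, using the same ballots.

For scoring protocols, we arrange that one player wins only by balancing the scores exactly. Large weights then act as separate digits of a system of equations. Under Veto with prices, the briber's choices are made by selecting \emph{whom} to bribe. Two affordable sets of equal weight can leave the adversary with quite different balancing problems.

\section{Anonymous Systems: Upper Bounds and Matching Lower Bounds}\label{s:general}

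\subsection{The Upper Bounds}

\begin{theorem}[{\cite[Theorems~4.1 and~4.4]{HHR21}}]\label{t:upper}
If the weighted winner problem of $\cale$ is in $\p$, then all online bribery problems for $\cale$ are in $\pspace$, and their $[k]$ versions are in $\pil{2k+1}$. For the unweighted problems it suffices that the unweighted winner problem is in $\p$.
\end{theorem}

Without prices and weights, anonymous systems obey a smaller bound. The first assertion below is Observation~5.2 of~\cite{HHR21}. It is stated there without proof and without the anonymity hypothesis that the argument uses, so we include the proof.

\begin{proposition}\label{p:last}
Let $\cale$ be anonymous. Consider an unpriced, unweighted instance in which $n$ voters remain, counting $u$, and $k\ge0$ bribes are left. If the briber can win, he can win by bribing exactly the last $\min(k,n)$ voters. Hence, if the winner problem of $\cale$ is in $\p$, then \ob{\cale} and all its $[k]$ versions are in $\pil{2}$.
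\end{proposition}

\begin{proof}
Let $h=n-\min(k,n)$, and let $\sigma_1,\dots,\sigma_h$ be any intended votes of the first $h$ remaining voters. Run a winning strategy against the adversary who announces $\sigma_1$ until it is left unbribed once, then announces $\sigma_2$ until it is left unbribed once, and so on. At least $h$ voters stay unbribed. So the $n$ votes finally cast consist of $\sigma_1,\dots,\sigma_h$ and $n-h$ others, and they meet the briber's goal. By anonymity, he also meets it by leaving the first $h$ voters alone and having the last $n-h$ cast those other votes. Thus he can win exactly if for all $\sigma_2,\dots,\sigma_h$ there are $n-h$ votes that meet his goal.
\end{proof}

\subsection{Matching Lower Bounds for STV}

\begin{theorem}\label{t:stv}
\begin{enumerate}
\item The problems \opb{STV}, \owb{STV}, and \opwb{STV} are $\pspace$-complete. For each $k\ge0$, their $[k]$ versions are $\pil{2k+1}$-complete. All this holds even if every price and weight is $1$ or~$2$.
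\item The problem \ob{STV} is $\pil{2}$-complete. Its $[k]$ version is $\pil{2}$-complete for each $k\ge1$ and $\conp$-complete for $k=0$.
\end{enumerate}
\end{theorem}

The upper bounds are those just given. For the lower bounds, we first show that STV can run a simple kind of program, and we then write a program that referees the formula game.

\subsubsection{Running a Program in STV}

\begin{definition}
A \emph{program} consists of
\begin{itemize}
\item disjoint, nonempty, linearly ordered sets $G_1,\dots,G_L$, called \emph{contests}, whose elements are called \emph{options};
\item an integer \emph{quota} $q(o)\ge0$ for each option $o$, and an integer \emph{discount} $\delta(o,o')\ge0$ for all $o\in G_i$ and $o'\in G_j$ with $i<j$;
\item a boolean circuit with one input for each option.
\end{itemize}
Given a \emph{support} $h(o)\ge0$ for each option, the \emph{outcomes} $\ell_1,\dots,\ell_L$ are determined in order. The \emph{deficit} of $o\in G_j$ is
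\[
q(o)-\sum_{i<j}\delta(\ell_i,o)-h(o),
\]
and $\ell_j$ is the first option of $G_j$ among those of largest deficit. The program \emph{accepts} if its circuit outputs true when exactly the inputs $\ell_1,\dots,\ell_L$ are true.
\end{definition}

Discounts that we do not mention are zero.

\begin{lemma}\label{l:program}
From a program and an integer $W$, with all numbers in unary, one can compute in polynomial time a list $V_0$ of unweighted votes over a candidate set that contains the options and a further candidate $p$, such that the following holds. For every list of additional votes, called \emph{ballots}, of total weight at most $W$, one can define which options each ballot \emph{supports} so that:
\begin{enumerate}
\item[(a)] within a contest, a ballot supports either nothing or just its highest-ranked option, and a ballot that ranks $p$ first supports nothing;
\item[(b)] a ballot that begins $o_1>\dots>o_j$, with $o_i\in G_i$ for all $i\le j$, supports $o_1,\dots,o_j$;
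\item[(c)] $p$ is the STV winner of $V_0$ together with the ballots if and only if the program accepts, where $h(o)$ is the total weight of the ballots supporting~$o$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first remove the circuit. Write it with NOR gates in topological order, the last gate being the output. For each gate, append a contest $\{\mathit{on},\mathit{off}\}$ with quotas $2W+2$ and $W+1$. Each input of the gate is represented by an earlier option, either an original one or the $\mathit{on}$ option of an earlier gate. Let each of these give a discount of $2W+2$ to $\mathit{on}$. Whatever the ballots do, the deficit of $\mathit{off}$ lies in $[1,W+1]$. The deficit of $\mathit{on}$ is at least $W+2$ if no input is true, and at most $0$ otherwise. So the contest computes the gate. We may thus assume that the program accepts exactly if $\ell_L$ is a designated option $o_{\rm acc}$.

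Let $\nu$ be the number of options, and put
\[
Z=1+W+\sum_o q(o)+\sum_{o,o'}\delta(o,o'),\quad H=2Z,\quad
\lambda_j=2\nu j,\quad \Lambda=\lambda_{L+1},\quad S=\nu H\Lambda.
\]
The candidates are the options, a \emph{marker} $o^*$ for each option $o$, some \emph{feeders}, and $p$. We name the options so that the lexicographic order agrees with the order of each contest. We say that $x$ \emph{sends} $t$ to $y$ if $t$ votes of $V_0$ begin $x>y>p$. All other votes of $V_0$ with $x\ne p$ first begin $x>p$. The list $V_0$ is given by this table, in which $o\in G_j$.
\begin{center}
\begin{tabular}{lll}
\toprule
Candidate & First places & Sends\\
\midrule
$o$ & $S+H\lambda_j-q(o)$ & $2H$ to each of $o'$ and $o'^*$, for all $o'\in G_j\setminus\{o\}$\\
$o^*$ & $S+H(\lambda_j+1)$ & $H\Lambda$ to $o'^*$, for all $o'\in G_j\setminus\{o\}$, and\\
 & & $\delta(o,o')$ to each option $o'$ of a later contest\\
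feeder & $S+H\Lambda$ & all its votes to $o_{\rm acc}^*$\\
$p$ & $S+H(\Lambda+1)$ & nothing\\
\bottomrule
\end{tabular}
\end{center}
Each option and marker has at least $S$ first places and sends at most $S$, so such votes exist. The number of feeders is one more than $W$ plus the number of votes in $V_0$ that do not start with a feeder. The whole construction has polynomial size.

While $p$ remains, the score of any other remaining candidate is the sum of its first places in $V_0$, the amounts sent to it by deleted candidates, and the weight of the ballots it currently holds. Apart from what feeders send, this has the form $S+H\lambda+e$, where $e$ collects the quota, discounts, and ballots, so that $|e|<Z$. We call $\lambda$ the \emph{level} of the candidate, and regard $p$ as having level at least $\Lambda+1$. A lower level means a strictly lower score.

We claim that the count begins with $L$ phases, and that phase $j$ deletes first $\ell_j$, then $\ell_j^*$, and then the rest of $G_j$. Suppose this holds before phase $j$. At the start of that phase, the surviving markers of earlier contests have level above $\Lambda$. The options and markers of $G_j,\dots,G_L$ have their initial levels. So the lowest candidates are the options of $G_j$. Say that a ballot supports $o\in G_j$ if $o$ is its first remaining candidate at this moment. The score of $o$ is then $S+H\lambda_j$ minus its deficit, so $\ell_j$ is deleted.

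This raises all other options and markers of $G_j$ by two levels. Now $\ell_j^*$, at level $\lambda_j+1$, is the only lowest candidate. Its deletion passes on the discounts of $\ell_j$ and lifts the other markers of $G_j$ above level $\Lambda$. The remaining options of $G_j$ never exceed level $\lambda_j+2(\nu-1)<\lambda_{j+1}$, so they are deleted next. This proves the claim. Properties (a) and (b) follow, since at the start of phase $j$ all of $G_j$ and $p$ remain, and no option of an earlier contest does.

After phase $L$ the feeders are the lowest candidates, and they are all deleted next. Their votes form an absolute majority. These votes go to $p$ if $o_{\rm acc}^*$ has been deleted, and to $o_{\rm acc}^*$ otherwise. A candidate with an absolute majority wins, and $o_{\rm acc}^*$ has been deleted exactly if $\ell_L=o_{\rm acc}$. This proves~(c).
\end{proof}

\subsubsection{The Reduction}

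Let $\Psi=(Q_1X_1)\cdots(Q_nX_n)\,\varphi$ be a quantified boolean formula in which exactly $k$ blocks are existential. Blocks may be empty, and the quantifiers need not alternate. The voters after $u$ are $v_1,\dots,v_n$. The briber, $\mathrm B$, \emph{owns} $v_t$ and the variables of $X_t$ if $Q_t=\exists$. Otherwise the adversary, $\mathrm A$, owns them. A variable has \emph{deadline} $i$ if its block corresponds to the $i$th voter of its owner.

For a player $P$, let $\bar P$ be the opponent. Let $n_P$ be the number of voters that $P$ owns, let $w_P$ be their common weight, and let $W_P=n_Pw_P$. We use two settings.
\begin{itemize}
\item \emph{Weights, no prices.} The briber's voters have weight 2, all others have weight 1, and $k$ bribes are allowed.
\item \emph{Prices, no weights.} Here $w_{\mathrm A}=w_{\mathrm B}=1$. The briber's voters cost 1, all others cost 2, and the budget is $k$.
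\end{itemize}
In both settings at most $k$ bribes can occur. The set of the briber's voters is affordable, and every other affordable set has weight less than $W_{\mathrm B}$.

We now give the program. Options are listed in the order of their contest, and some outcomes \emph{fault} a player. The first contest is the \emph{entry contest} $(g,g')$, with quotas $W_{\mathrm B}$ and $W_{\mathrm A}+1$. Outcome $g$ faults the briber. Like the preinsulated formula of~\cite{HHR21}, this contest serves to dictate whom he bribes. Then each variable, with owner $P$ and deadline $i$, has two contests of its own.
\begin{itemize}
\item Its \emph{claim contest} is $(z,t_0,t_1,r)$, with
\[
q(z)=(n_P-1)w_P,\qquad q(t_0)=q(t_1)=w_P,\qquad q(r)=W_{\bar P}.
\]
Outcome $z$ faults $P$, outcome $r$ faults $\bar P$, and outcome $t_b$ \emph{claims} the value $b$.
\item Its \emph{audit contest}, which comes next, is $(z',s_0,s_1,r')$, with
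\[
q(z')=(i-1)w_P,\qquad q(s_0)=q(s_1)=(n_P-i+1)w_P,\qquad q(r')=W_{\bar P}+1.
\]
We set $\delta(t_b,s_{1-b})=q(s_{1-b})$ for $b\in\{0,1\}$. Every outcome other than $r'$ faults $P$.
\end{itemize}
If some contest faults a player, the circuit accepts exactly if the first such contest faults the adversary. Otherwise it accepts exactly if the claimed values satisfy $\varphi$.

Apply Lemma~\ref{l:program} with $W=W_{\mathrm A}+W_{\mathrm B}+1$. Let $V_{<u}=V_0$, with no vote marked as bribed. Let $u$ intend to rank $p$ first, and let $D=\{p\}$. All numbers in the program are $O(n)$, so this takes polynomial time. Since STV has one winner, the constructive and destructive goals coincide.

\begin{lemma}\label{l:reduction}
In both settings, the briber has a winning strategy if and only if $\Psi$ is true.
\end{lemma}

\begin{proof}
Let $Y$ be the player who wins the formula game, identifying the briber with the existential player. We show that $Y$ wins the bribery game. Call a play \emph{proper} if exactly the briber's voters are bribed. In a proper play each player chooses the ballots of his own voters, and $u$ supports nothing. If $Y$ is the briber, he plays properly. If $Y$ is the adversary, we first describe his strategy for proper plays.

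Player $Y$ keeps a private assignment. When one of his voters is due, he assigns its block by his winning strategy for the formula game. Now consider a variable of $\bar Y$ with deadline $i$. After the $i$th ballot of $\bar Y$, he assigns it 1 if one of the first $i$ ballots of $\bar Y$ ranks $s_1$ highest within the variable's audit contest, and 0 otherwise. Blocks are thus assigned in their order in $\Psi$, and the final private assignment wins the formula game for $Y$.

Each ballot of $Y$ begins with one option from each contest, in order, and so supports these options by Lemma~\ref{l:program}(b). He chooses them as follows.
\begin{itemize}
\item In the entry contest he supports $g$ if he is the briber, and $g'$ otherwise.
\item For each variable of $\bar Y$, he supports $r$ and $r'$.
\item Let a variable of his own have deadline $i$ and private value $b$. In its claim contest, his last ballot supports $t_{1-b}$ and the others support $z$. In its audit contest, his first $i-1$ ballots support $z'$ and the others support $s_b$.
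\end{itemize}
The value $b$ is known by the time it is used.

We check that in a proper play the first fault, if any, is not against $Y$. The entry contest can fault only the briber. If $Y$ is the briber, then $g$ has deficit at most 0 and $g'$ has deficit at least 1, so there is no fault. In each claim contest the quotas sum to more than $W_{\mathrm A}+W_{\mathrm B}$, so the outcome has positive deficit. For a variable of $\bar Y$, the outcome is therefore not $r$, and its audit cannot fault $Y$. For a variable of $Y$ with private value $b$, the outcome is $t_b$ or $r$. Outcome $r$ faults $\bar Y$. After outcome $t_b$, the options $z'$, $s_0$, and $s_1$ have deficit at most 0, while $r'$ has deficit at least 1. So the audit gives no fault.

It remains to show that if there is no fault, the claimed assignment is the private one. We have just seen this for the variables of $Y$. Consider a variable of $\bar Y$ with deadline $i$ and claimed value $b$. Its audit has outcome $r'$. All ballots of $Y$ support $r'$, so its deficit is at most 1. As $r'$ is last in its contest, the other options have deficit at most 0. The quotas of $z'$ and $s_b$ are undiscounted and sum to $W_{\bar Y}$. Hence exactly $i-1$ ballots of $\bar Y$ support $z'$, and all the others support $s_b$. By Lemma~\ref{l:program}(a), at least one of the first $i$ ballots of $\bar Y$ ranks $s_b$ highest in this contest, and none ranks $s_{1-b}$ highest. So the private value is $b$. Thus $Y$ wins every proper play.

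Finally, let $Y$ be the adversary. He makes every vote that he announces start with $g'$, including those for the briber's voters and those after the play has become improper. In an improper play the bribed set has weight at most $W_{\mathrm B}-1$. So $g$ has positive deficit, while the unbribed voters give $g'$ support at least $W_{\mathrm A}+1$. The entry contest then faults the briber, and he loses.
\end{proof}

\subsubsection{The Sixteen Cases}

\begin{proof}[Proof of Theorem~\ref{t:stv}]
Applied to arbitrary formulas, Lemma~\ref{l:reduction} gives $\pspace$-hardness with prices alone and with weights alone. Applied to formulas with the $2k+1$ blocks $\forall\exists\cdots\exists\forall$, it gives $\pil{2k+1}$-hardness of the $[k]$ versions. The problems with both prices and weights inherit these bounds.

For the second part, take one universal block followed by $k$ existential blocks, of which all but the first are empty. Use the same construction with unit weights, no prices, and $k$ bribes. The briber's voters are the last $k$ voters, so by Proposition~\ref{p:last} we may restrict him to proper plays. The analysis of proper plays shows that he wins exactly if $\Psi$ is true. This gives $\pil{2}$-hardness for $k\ge1$ and $\conp$-hardness for $k=0$.
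\end{proof}

\section{Online Bribery for Scoring Protocols}\label{s:scoring}

\begin{theorem}\label{t:class}
Fix a scoring protocol $\alpha=(\alpha_1,\dots,\alpha_m)$ and $k\ge0$. All unweighted online bribery problems for $\alpha$ are in $\p$. The weighted ones are as follows, where each entry other than $\p$ asserts completeness.
\begin{center}
\upshape
\begin{tabular}{lccc}
\toprule
Type of $\alpha$ & Unpriced & Priced & $[k]$, priced or not\\
\midrule
trivial & $\p$ & $\p$ & $\p$\\
Plurality-like & $\p$ & $\np$ & $\p$\\
Veto-like, $m=3$ & $\pnpone$ & $\pspace$ & $\conp$\\
Veto-like, $m\ge4$ & $\deltatwo$ & $\pspace$ & $\conp$\\
rich & $\pspace$ & $\pspace$ & $\conp$\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

Without the bound $[k]$, the unweighted cases and the first two rows are Theorems~5.3--5.5 of~\cite{HHR21}, and the $\pnpone$ entry is its Theorem~5.6(2). Membership in $\pspace$ is Theorem~\ref{t:upper}. We prove the rest in the next four subsections. The following standard device lets us replace $V_{<u}$ by a list of initial scores.

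\begin{lemma}\label{l:initial}
In a reduction to a weighted problem for a nontrivial protocol, we may prescribe arbitrary initial scores in $\frac12\mathbb Z$. For a Veto-like protocol we may likewise prescribe the initial veto counts.
\end{lemma}

\begin{proof}
Let $\Delta=\alpha_1-\alpha_m$. For candidates $a\ne b$, take the $m$ cyclic shifts of a ranking with $b$ first and $a$ last, and exchange $a$ and $b$ in that one ranking. Up to a common constant, these votes give $\Delta$ points to $a$, give $-\Delta$ to $b$, and give 0 to the others. Doing this for all $b\ne a$ gives $a$ a lead of $m\Delta$ over everyone else. To obtain scores $(s_a)_{a\in C}$, give these votes weight $2(s_a-\min_c s_c)$ for each $a$, and multiply the weights of $u$ and all later voters by $2m\Delta$. This realizes the intended election up to a common scale and shift. Veto counts are a decreasing affine function of scores.
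\end{proof}

In all reductions in this section, $u$ has weight 0 and an arbitrary intended vote.

\subsection{Rich Protocols}

\begin{theorem}\label{t:rich}
If $\alpha$ is rich, then \owb{$\alpha$} and \opwb{$\alpha$} are $\pspace$-complete.
\end{theorem}

\begin{proof}
We reduce~\eqref{e:qss} to the unpriced problem. Let $r=m-1$, $C=\{p,c_1,\dots,c_r\}$, and $D=\{p\}$. The \emph{vector} of a vote lists the points that it gives to $c_1,\dots,c_r$. A vote gives $p$ exactly $\alpha_m$ points if and only if its vector lies in the set $\mathcal A$ of rearrangements of $(\alpha_1,\dots,\alpha_{m-1})$. It gives $p$ exactly $\alpha_1$ points if and only if its vector lies in the set $\mathcal B$ of rearrangements of $(\alpha_2,\dots,\alpha_m)$. For $1\le j<r$, let $\rho_j=e_j-e_{j+1}$, where the $e_j$ are the unit vectors of $\mathbb Z^r$.

Let $X^0$ and $X^1$ be the nondecreasing and the nonincreasing member of $\mathcal A$. Each $X\in\mathcal A$ can be written as
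\[
X=X^0+\sum_{j<r}\lambda_j(X)\rho_j,
\]
where $\lambda_j(X)$ is the sum of the first $j$ entries of $X-X^0$. We have $0\le\lambda_j(X)\le\gamma_j$, where $\gamma_j=\lambda_j(X^1)$. Since $\alpha$ is rich, $\gamma_1=\alpha_1-\alpha_{m-1}>0$.

Richness also gives an index $h$ with $2\le h<m$ and $\beta=\alpha_h-\alpha_{h+1}>0$. For each $j<r$, fix $v_j\in\mathcal B$ with entries $\alpha_h,\alpha_{h+1}$ in positions $j,j+1$. Exchanging these two entries gives $v_j'=v_j-\beta\rho_j\in\mathcal B$. By the rearrangement inequality, $v_j$ and $v_j'$ are exactly the members of $\mathcal B$ whose inner product with $v_j+v_j'$ is largest. Therefore
\begin{equation}\label{e:edge}
Y,Y'\in\mathcal B\ \text{ and }\ Y+Y'=v_j+v_j'
\quad\Longrightarrow\quad \{Y,Y'\}=\{v_j,v_j'\}.
\end{equation}

\paragraph{The instance.}
We use \emph{switches}, numbered $s=1,2,\dots$. Switch $s$ has a direction $j_s<r$ and a value $f_s\ge0$. It consists of two consecutive \emph{heavy} voters, of weights $N^s+f_s$ and $N^s$, where $N$ is fixed below. It is \emph{off} if their vectors are $(v_{j_s},v'_{j_s})$, and \emph{on} if they are $(v'_{j_s},v_{j_s})$.

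Let $M=1+\max_j\gamma_j+|T|+\sum_i(a_i+b_i)$. After $u$ come $n$ rounds. Round $i$ contains, in this order:
\begin{enumerate}
\item one \emph{light} voter, of weight $\beta M^i$;
\item for each $j<r$, exactly $\gamma_j$ \emph{copying switches} of direction $j$ and value $M^i$, except that one switch of direction 1, the \emph{$x_i$-switch}, has value $M^i+a_i$;
\item the \emph{$y_i$-switch}, of direction 1 and value $b_i$.
\end{enumerate}
Let $W_L$ be the total weight of the light voters, and put
\[
N=1+\alpha_1\Bigl(2+W_L+\sum_s f_s\Bigr)+\beta|T|.
\]
Every heavy voter outweighs every light voter. Let $W_H$ be the total weight of the heavy voters, and let the bribe limit be their number. Define
\[
t=W_LX^0+\sum_s f_sv_{j_s}-\beta T\rho_1+\sum_sN^s(v_{j_s}+v'_{j_s}),
\qquad P=\alpha_1W_H+\alpha_mW_L.
\]
The initial score of $c_j$ is $-t_j$, and that of $p$ is $\frac12-P$. Since $p$ can never tie with another candidate, the constructive and destructive goals coincide. All numbers have polynomially many bits.

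\paragraph{Regular plays.}
Call a play \emph{regular} if the light voters cast vectors $X_i\in\mathcal A$ and the voters of each switch $s$ cast vectors $Y_s,Y_s'\in\mathcal B$. Then $p$ ends with score $\frac12$, and the final scores of $c_1,\dots,c_r$ form the integer vector
\begin{equation}\label{e:final}
\Bigl[\beta\sum_iM^i(X_i-X^0)+\sum_sf_s(Y_s-v_{j_s})+\beta T\rho_1\Bigr]
+\sum_sN^s\bigl(Y_s+Y_s'-v_{j_s}-v'_{j_s}\bigr).
\end{equation}
Its entries sum to zero. So $p$ wins exactly if this vector is zero.

The entries of the bracket and of each coefficient of $N^s$ have absolute value less than $N$. By Fact~\ref{f:digits} and~\eqref{e:edge}, the vector is zero exactly if every switch is on or off and the bracket is zero. Suppose that every switch is on or off. Let $n_{ij}$ count the copying switches of round $i$ and direction $j$ that are on. Let $x_i$ and $y_i$ be the states of the switches so named, with 1 meaning on. The bracket equals $\beta$ times
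\[
\sum_{i,j}M^i\bigl(\lambda_j(X_i)-n_{ij}\bigr)\rho_j
+\Bigl(T-\sum_i(a_ix_i+b_iy_i)\Bigr)\rho_1.
\]
The $\rho_j$ are linearly independent, so we can apply Fact~\ref{f:digits} again, in base $M$. We conclude that $p$ wins a regular play exactly if every switch is on or off and
\begin{equation}\label{e:win}
n_{ij}=\lambda_j(X_i)\ \text{ for all $i,j$},
\qquad \sum_i(a_ix_i+b_iy_i)=T.
\end{equation}

\paragraph{If~\eqref{e:qss} is true.}
The briber bribes exactly the heavy voters. He treats each light vote as though $p$ had been moved to its end. Such a move cannot help $p$ or hurt another candidate, so it suffices to win the modified play. On seeing $X_i$, he turns on $\lambda_j(X_i)$ copying switches of each direction $j$ and turns the rest off. This determines $x_i$, and he sets the $y_i$-switch by the existential winning strategy. Then~\eqref{e:win} holds.

\paragraph{If~\eqref{e:qss} is false.}
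The adversary announces only votes with $p$ last. If the bribed voters have total weight $w$, then $p$ gains at most $\alpha_m(W_H+W_L)+(\alpha_1-\alpha_m)w$ points. Now $w\le W_H$, with equality only if exactly the heavy voters are bribed. Hence $p$ gains at most $P$, with equality only in a regular play in which no light voter is bribed. The sum of all final scores does not depend on the votes, so it is always $\frac12$. If $p$ gains less than $P$, its score is therefore negative while some other score is positive, and it loses.

In round $i$ the adversary reads $y_1,\dots,y_{i-1}$ from the earlier switches, using 0 for a switch that is neither on nor off. The universal winning strategy gives a bit $\xi_i$, and he announces $X^{\xi_i}$ for the light voter. Suppose that $p$ wins. Then~\eqref{e:win} holds with $X_i=X^{\xi_i}$, so $n_{i1}=\xi_i\gamma_1$. The copying switches of direction 1 are thus all on or all off, and $x_i=\xi_i$. The second equation of~\eqref{e:win} now contradicts the choice of the $\xi_i$.
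\end{proof}

Declaring $u$ and the heavy voters to be manipulators, the same proof shows that online weighted manipulation~\cite{HHR14} is $\pspace$-hard for every rich protocol.

\subsection{Veto With Prices}\label{s:vetoprices}

Consider three-candidate Veto with $D=\{p_1,p_2\}$ and $U=\{c\}$. The proof of the $\deltatwo$ upper bound in~\cite[Theorem~5.6(3)]{HHR21} has the briber buy an affordable set of maximum weight. This need not be optimal. Let the current veto counts of $(p_1,p_2,c)$ be $(5,5,0)$. Let $u$ have weight 7 and intend to veto $p_1$, and let two voters of weight 3 follow. Prices equal weights, and the budget is 7. The unique heaviest affordable set is $\{u\}$. If the briber buys it and vetoes $c$, the adversary reaches $(8,8,7)$ and $c$ wins alone. If he buys the other two voters instead, he reaches $(12,5,6)$ and $p_2$ wins alone. The next theorem shows that the bound cannot be repaired unless $\deltatwo=\pspace$.

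\begin{theorem}\label{t:vetoprices}
If $\alpha$ is Veto-like, then \opwb{$\alpha$} is $\pspace$-complete.
\end{theorem}

\begin{proof}
We construct an instance in which the \emph{adversary} wins exactly if~\eqref{e:qss} is true. This suffices because $\pspace$ is closed under complement. Let $D=\{p_1,p_2\}$ and $c\in U$. Any further candidates are undesired and start with so many vetoes that they cannot win. Put
\[
R=3+|T|+\sum_i(a_i+b_i),\qquad T^*=T+\sum_{i=1}^nR^i,\qquad K=5\sum_{i=1}^n10^i.
\]
The budget is $K$. After $u$ come $n$ rounds. Round $i$ begins with four voters, grouped in two \emph{bundles}. Each has a price and an integer \emph{residue}:
\begin{center}
\begin{tabular}{lcccc}
\toprule
 & \multicolumn{2}{c}{Bundle 0} & \multicolumn{2}{c}{Bundle 1}\\
\midrule
Price & $1\cdot10^i$ & $4\cdot10^i$ & $2\cdot10^i$ & $3\cdot10^i$\\
Residue & $R^i$ & $-R^i$ & $R^i+a_i$ & $-(R^i+a_i)$\\
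\bottomrule
\end{tabular}
\end{center}
The round ends with the \emph{$y_i$-voter}, whose weight and residue are $b_i$. Let $E$ be $|T^*|$ plus the sum of the absolute values of all residues, and let $N=2E$. The weight of a bundle voter is $N$ times its price plus its residue, which is positive. After the last round come the \emph{final voters}, of weights $N2^j$ for $0\le j\le\lceil\log_2(2K)\rceil$ and residue 0. All voters outside the bundles cost $K+1$.

The bundle voters cost $2K$ in total. The only subsets of $\{1,4,2,3\}$ with sum 5 are $\{1,4\}$ and $\{2,3\}$. So by Fact~\ref{f:digits}, a set of voters costs exactly $K$ if and only if it consists of one whole bundle from each round. Every such set has weight $NK$.

Let $W$ be the total weight of the voters after $u$. Put $A^*=2NK+T^*$ and $B^*=W-NK-A^*$. The initial veto counts of $p_1$, $p_2$, and $c$ are $-A^*$, $-B^*$, and $-NK-\frac12$. Let $A$, $B$, and $S$ be the weights of the subsequent vetoes of these three candidates. Under either goal, the adversary wins exactly if
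\begin{equation}\label{e:advwin}
A-A^*\ge S-NK\qquad\text{and}\qquad B-B^*\ge S-NK.
\end{equation}
Let $\rho$ be the sum of the residues of the voters who veto $p_1$. Then $A\equiv\rho\pmod N$ and $|\rho-T^*|\le E$.

\paragraph{If~\eqref{e:qss} is true.}
We may assume that bribed voters veto $c$, since any other veto only helps the adversary. For a bundle voter, he announces a veto of $p_1$ if the residue is positive and of $p_2$ otherwise. If the briber buys precisely one whole bundle in round $i$, let $x_i$ be the index of the other bundle. Otherwise let $x_i=0$. The adversary obtains $y_i$ from the existential winning strategy. He has the $y_i$-voter veto $p_1$ if $y_i=1$, and $p_2$ otherwise.

Before the final voters, the new vetoes of $p_1$ weigh $Nq+\rho$ for some integer $q$ with $0\le q\le2K$. So he can divide the final voters between $p_1$ and $p_2$ to get $A=2NK+\rho$, that is, $A-A^*=\rho-T^*$. Put $\delta=NK-S$. Since $A+B+S=W$, condition~\eqref{e:advwin} becomes
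\[
-\delta\le\rho-T^*\le2\delta.
\]
If the briber spends less than $K$, then $S\le N(K-1)+E$. So $\delta\ge E$, and the condition holds. If he spends exactly $K$, then he buys one bundle in each round. So $\delta=0$ and $\rho=\sum_i(R^i+a_ix_i+b_iy_i)=T^*$, and the condition holds again.

\paragraph{If~\eqref{e:qss} is false.}
The briber sets $y_i=1$ if the $y_i$-voter vetoes $p_1$, and $y_i=0$ otherwise. He obtains $x_i$ from the universal winning strategy, buys bundle $1-x_i$, and has it veto $c$. Then $S\ge NK$ and $A+B\le A^*+B^*$. So~\eqref{e:advwin} would force $A=A^*$. This would give $\rho\equiv T^*\pmod N$, and hence $\rho=T^*$. The unbribed bundle of round $i$ contributes $\varepsilon_i(R^i+a_ix_i)$ to $\rho$, for some $\varepsilon_i\in\{-1,0,1\}$. Thus we would have
\[
\sum_i(\varepsilon_i-1)R^i+\Bigl(\sum_i(\varepsilon_ia_ix_i+b_iy_i)-T\Bigr)=0.
\]
By Fact~\ref{f:digits}, all $\varepsilon_i$ would be 1 and $\sum_i(a_ix_i+b_iy_i)$ would be $T$. This contradicts the choice of the $x_i$.
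\end{proof}

\subsection{Veto Without Prices}

Without prices, it is optimal to bribe the heaviest of the voters after $u$. This is asserted in~\cite{HHR21} for a three-candidate case, by exchanging weights. We prove it for any number of candidates and against a briber who adapts to what he hears.

For a nonempty set $X$ of candidates and a set $Z$ of future voters, consider all ways of letting the voters in $Z$ veto candidates in $X$. Let $\mu(X,Z)$ be the largest value that the least veto count in $X$ can take, counting the vetoes already cast.

\begin{lemma}\label{l:heaviest}
In an unpriced Veto election, suppose that $u$ has voted, $n$ voters remain, and $k$ bribes are left. Let $H$ consist of $\min(k,n)$ heaviest remaining voters, and let $L$ consist of the others. The briber wins if and only if $\mu(D,L)\le\mu(U,H)$ in the constructive case, and if and only if $\mu(D,L)<\mu(U,H)$ in the destructive case.
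\end{lemma}

\begin{proof}
By bribing $H$ and using it optimally against $U$, the briber makes the least count in $U$ at least $\mu(U,H)$ and keeps the least count in $D$ at most $\mu(D,L)$. We show that the adversary can enforce the reverse inequalities. He announces only vetoes of desired candidates. New vetoes of $U$ then come from at most $|H|$ bribed voters, who can be matched to distinct voters of $H$ that are at least as heavy. So the least count in $U$ is at most $\mu(U,H)$.

Fix an assignment attaining $\mu(D,L)$. Regard each voter in $L$ as an open \emph{task}, whose size is the voter's weight and whose target is the assigned candidate. For a voter of weight $w$, the adversary selects a largest open task of size at most $w$, if there is one, and announces a veto of its target. If the voter is not bribed, the task is closed. It suffices to show that all tasks get closed.

We maintain the following invariant for every integer $\theta\ge0$. If there are $t>0$ open tasks of size at least $\theta$ and $k'$ bribes left, then at least $t+k'$ voters of weight at least $\theta$ are still to come. This holds initially by the choice of $H$. Let a voter of weight $w$ vote. The invariant persists for $\theta>w$. For $\theta\le w$, one relevant voter is lost. If that voter is bribed or closes a task of size at least $\theta$, then $t+k'$ also drops by one. Otherwise no open task has size in $[\theta,w]$, and the invariant for $\theta$ follows from that for $w+1$. When no voter remains, the invariant for $\theta=0$ says that no task is open.
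\end{proof}

\begin{theorem}\label{t:vetonoprices}
If $\alpha$ is Veto-like and $m\ge4$, then \owb{$\alpha$} is $\deltatwo$-complete.
\end{theorem}

\begin{proof}
Each value of $\mu$ can be found by binary search with an $\np$ oracle. The briber can leave $u$ alone or, if he has a bribe left, have $u$ veto any of the $m$ candidates. Applying Lemma~\ref{l:heaviest} to each choice gives membership in $\deltatwo$. (For $m=3$, one of $D$ and $U$ is a singleton, so its value of $\mu$ is computable in polynomial time. The resulting test is in $\np$ or in $\conp$, according to which set it is. This confirms the $\pnpone$ upper bound of~\cite{HHR21}.)

For hardness we use the fact that online weighted manipulation for four-candidate Veto is $\deltatwo$-complete~\cite{HHR14}. In that problem the attacker has the constructive goal and controls a specified set $H$ of the remaining voters, while the adversary controls the set $L$ of the others. Each side can confine its vetoes to the other's candidates, so the attacker wins exactly if $\mu(D,L)\le\mu(U,H)$. We must turn $H$ into the set of heaviest voters.

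Let $r=|U|$, let $W$ be the total weight in the instance, and let $G=W+r+1$. Replace the $i$th voter of $H$, of weight $w_i$, by a group of $r$ voters with weights $G^i+w_i,G^i,\dots,G^i$. Call the new set $H'$, and put $F=\sum_iG^i$. We claim that $\mu(U,H')=\mu(U,H)+F$. This is the optimum over the assignments that give each undesired candidate one voter from each group. In any other assignment, let $i$ be the last group that is not spread in this way. Some candidate gets no voter from group $i$ and one from each later group. Its count is at most
\[
\sum_{j>i}G^j+r\sum_{1\le j<i}G^j+W<\sum_{j\ge i}G^j\le F,
\]
which proves the claim.

Add $F$ initial vetoes to each desired candidate, let $V_{>u}$ consist of $H'$ and $L$, and allow $|H'|$ bribes. Every voter in $H'$ outweighs every voter in $L$, and bribing $u$ only wastes a bribe. Lemma~\ref{l:heaviest} gives the constructive result. For the destructive result, add half a veto to each undesired candidate. For $m>4$, add undesired candidates with so many vetoes that they cannot win.
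\end{proof}

Neither upper-bound argument for Veto needs the number of candidates to be fixed. Moreover, three-candidate Borda is rich, and so are $t$-approval and $t$-veto with $t\ge2$ and $t+2$ candidates. We obtain the following.

\begin{corollary}
Let the number of candidates be part of the input. Weighted online bribery, with or without prices, is $\pspace$-complete for Borda and for $t$-approval and $t$-veto with any fixed $t\ge2$. For Veto it is $\deltatwo$-complete without prices and $\pspace$-complete with prices.
\end{corollary}

\subsection{A Bounded Number of Bribes}

\begin{proof}[Proof of the {$[k]$} cases of Theorem~\ref{t:class}]
Without weights, there are polynomially many triples consisting of a position in the voting order, a score vector, and a number of bribes used. Backward induction computes the least sufficient budget for each triple, maximizing over announced votes and minimizing over the briber's replies. So these problems are in $\p$. For a trivial protocol, all candidates always win.

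For Plurality-like protocols, we follow~\cite[Section~5.1]{HHR21} and try each action on $u$. Afterwards let $s_D$ and $s_U$ be the highest Plurality scores in $D$ and $U$. Let $W$ be the remaining weight, and let $W^*$ be the largest weight of an affordable set. By voting for the current leader of his own side, each player can ensure a result at least as good for him as the top scores $s_D+W^*$ and $s_U+W-W^*$. Comparing these two numbers decides the game. For fixed $k$, we find $W^*$ by trying all sets of at most $k$ voters.

For any protocol, fix a strategy of the adversary, and let $n$ voters remain. A play against it is determined by which voters are bribed and to which votes. So there are at most $(1+n\cdot m!)^k$ plays. The tree of these plays, for a winning adversary strategy, is a polynomial-size certificate that the briber loses, and it can be checked in polynomial time. Thus the problems are in $\conp$.

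Finally, let $\alpha_2>\alpha_m$. It is $\np$-complete to decide whether a weighted coalition can make a given candidate $c$ a winner under $\alpha$, and also whether it can make $c$ the unique winner~\cite{HH07}. Put the other voters in $V_{<u}$, together with $k$ voters of weight 0 marked as bribed. Let the coalition be $V_{>u}$, and let $U=\{c\}$. The briber has no bribes left. He loses the destructive game exactly if $c$ can be made a winner, and he loses the constructive game exactly if $c$ can be made the unique winner. This gives $\conp$-hardness.
\end{proof}

\section{Conclusions}

The worst-case complexity of online bribery is realized by standard election systems. STV is as hard as an anonymous system with easy winners can be, in every variant. Among scoring protocols with weights and prices, only the trivial and Plurality-like ones escape $\pspace$-completeness. Table~\ref{tab:compare} compares the main results with the earlier bounds.

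\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Problem & In~\cite{HHR21} & Here\\
\midrule
Prices or weights & $\pspace$-complete, artificial system & the same for STV\\
Prices or weights, $[k]$ & $\pil{2k+1}$-complete, artificial system & the same for STV\\
Rich protocols, weights & $\np$-hard & $\pspace$-complete\\
Veto, $m\ge4$, weights & $\np$-hard & $\deltatwo$-complete\\
Veto, $m=3$, weights and prices & $\pnpone$-hard, stated to be in $\deltatwo$ & $\pspace$-complete\\
\bottomrule
\end{tabular}
\caption{\label{tab:compare}Earlier and new bounds for online bribery}
\end{table}

Our STV reduction uses the fixed tie-breaking order, and we do not address other treatments of ties. Our classification of scoring protocols concerns a fixed number of candidates. It remains open how hard the unweighted problems are for a rule such as Borda when the number of candidates grows, and in particular whether prices alone make Borda $\pspace$-complete.

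\end{document}
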